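\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\eh}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
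\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{Partial Waves and a Weyl Law for the Resonances of the Two-Centers Coulomb System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the partial wave expansion of the resolvent of the planar two-centers Coulomb operator converges on the whole Riemann surface of the logarithm. Its poles are the zeros of the Jost functions, with equal multiplicities. This solves a problem left open by Seri, Knauf, Degli Esposti and Jecko. For arbitrary non-zero charges we then locate all large resonances in the lower half of the second energy sheet, and we prove a Weyl law with remainder on every unphysical half-sheet. The Weyl constant does not depend on the charges and is proportional to the index of the half-sheet.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper is about the resonances of a quantum particle in the plane which is attracted or repelled by two fixed charges $Z_1,Z_2$. The potential is singular, of long range and not radial. However, the Schr\"odinger equation separates in elliptic coordinates.

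Seri, Knauf, Degli Esposti and Jecko \cite{SKDJ} used this separation to adapt the theory of Agmon and Klein \cite{AK} for radial potentials. Writing the energy as $E=k^2$, they continued the outgoing radial solution to $-\pi<\arg k<2\pi$. They defined resonances as zeros of the Jost function evaluated at an angular eigenvalue, and they studied semiclassical approximations of these zeros. Their partial wave expansion of the Green's function remained formal. They single out its convergence as an important open problem, since it is the missing link between their resonances and the usual ones.

We first solve this problem. The expansion converges in operator norm on every sheet, and the poles of the continued resolvent are exactly the zeros of the Jost functions, multiplicities included. For this to be true, the radial boundary condition of \cite{SKDJ} has to be changed for the odd angular modes.

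We then ask where the resonances are and how many there are. Let $Z_1Z_2\ne0$, and let $N_\ell(r)$ count the resonances with $1\le|k|\le r$ in the quadrant $-\ell\pi/2\le\arg k\le-(\ell-1)\pi/2$. Our main result is that for every $\ell\ge1$
\[
 N_\ell(r)=\ell\,\frac{|\cC|}{2\pi}\,r^2+\cO(r\log r).
\]
Here the centers are at distance $2$, and $|\cC|$ is the length of an explicit arc which does not depend on the charges. For $\ell=1$ we give the asymptotic position of each large resonance. Those closest to the real axis form infinitely many strings
\[
 \Im k=-\tfrac{2n+3}{4}\log\Re k+\cO(1),\qquad n=0,1,2,\dots
\]

In dimensions greater than one, asymptotics of the resonance counting function are known for few potentials. In odd dimensions they were found for a class of compactly supported radial potentials by Zworski \cite{Zw} (see also \cite{St}), and for generic members of analytic families by Dinh and Vu \cite{DV}. Cunningham \cite{Cu} recently proved analogues in even dimensions. For his compactly supported potentials the leading constant is the same on all sheets, and he proves a matching upper bound. The growth in $\ell$ found here is therefore impossible for bounded potentials of compact support. Logarithmic strings are known for corners, cones and delta potentials \cite{Bu,HW,DMW}. Series of resonances attached to an unstable orbit have been derived formally in atomic physics, see e.g.\ \cite{KO}. We know of no earlier rigorous result of either kind for two Coulomb centers.

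The proof rests on exact Wronskian identities. They express the quantisation conditions on all sheets through two quantities, which can be estimated without any analysis of Stokes graphs. Identities of this type go back to Sibuya and Voros and are basic in the ODE/IM correspondence \cite{DDT}. For the modified Mathieu equation, that is for vanishing charges, see \cite{Za,FG}. Our action variables are periods of Seiberg and Witten \cite{SW}, and $\cC$ is an affine image of one half of their curve of marginal stability, described by conformal mapping in \cite{AFS}. What we need of these ideas is proved below. The particular difficulty of our problem is that the radial and the angular equation agree to leading order at high energy. The resonances are produced by the small difference between them.

The paper is arranged in the following way. Section~\ref{s:sep} recalls the separation of variables. Sections~\ref{s:ang} and~\ref{s:rad} treat the angular and the radial equation at complex energies.

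In Section~\ref{s:pw} we prove the convergence of the partial wave expansion (Theorem~\ref{t:pw}).

In Section~\ref{s:res} we identify the two notions of resonance (Theorem~\ref{t:mult}), derive the exact quantisation conditions and solve them at high energy.

Section~\ref{s:dist} contains the localisation of the resonances (Theorem~\ref{t:first}, Corollary~\ref{c:strings}) and the Weyl law (Theorem~\ref{t:weyl}). Section~\ref{s:other} says what remains open. The Liouville--Green estimates are proved in Appendix~\ref{app}.

\medskip\noindent
\textbf{Notation.} $\Lambda$ is the Riemann surface of the logarithm, with physical sheet $0<\arg k<\pi$, and
\[
 \Lambda_\ell:=\{k\in\Lambda\mid-\ell\pi/2\le\arg k\le-(\ell-1)\pi/2\}\qquad(\ell\ge1).
\]
We write $\bN_0=\{0,1,2,\dots\}$ and $W(f,g)=fg'-f'g$. The symbol $\asymp$ denotes two-sided bounds with positive constants. $\sK(\sigma)$ and $\sE(\sigma)$ are the complete elliptic integrals with parameter (squared modulus) $\sigma$. Standard formulas for special functions are taken from \cite[Chapters 5, 12, 19]{DLMF}.

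\section{The two-centers operator and its separation}\label{s:sep}

Let $a=(1,0)$ and $Z_1,Z_2\in\bR$. We consider the self-adjoint, semibounded operator
\[
 \cH:=-\Delta-\frac{Z_1}{|q-a|}-\frac{Z_2}{|q+a|}
\]
on $L^2(\bR^2)$ with form domain $H^1(\bR^2)$, see \cite[Section 2]{SKDJ}. We set $\cR(k):=(\cH-k^2)^{-1}$ on the physical sheet. A factor $h^2$ in front of $\Delta$ is restored by replacing $k$ with $k/h$ and $Z_i$ with $Z_i/h^2$. We put $Z_\pm:=Z_2\pm Z_1$, so that
\begin{equation}\label{ZZ}
 Z_+^2-Z_-^2=4Z_1Z_2.
\end{equation}

The operator commutes with the reflection $q_2\mapsto-q_2$. Let $\cR_p$ be the part of $\cR$ of parity $p=\pm1$. It is the resolvent of the problem in the half-plane $q_2>0$ with Neumann ($p=1$) or Dirichlet ($p=-1$) conditions. Accordingly we set
\[
 B_{1}\psi:=\psi',\qquad B_{-1}\psi:=\psi .
\]
The map $q_1+iq_2=\cosh(\xi+i\eta)$ sends $\Sigma:=(0,\infty)\times(0,\pi)$ conformally onto the half-plane, with Jacobian $F=\cosh^2\xi-\cos^2\eta$. It transforms the quadratic form of $\cH-k^2$ into that of $K^p_\xi\otimes1+1\otimes K^p_\eta$ on $L^2(\Sigma,d\xi\,d\eta)$, where
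\[
 K^p_\xi=-\partial_\xi^2-Z_+\cosh\xi-k^2\cosh^2\xi,\qquad
 K^p_\eta=-\partial_\eta^2+Z_-\cos\eta+k^2\cos^2\eta ,
\]
with the condition $B_p\psi=0$ at $\xi=0$ and at $\eta=0,\pi$.

For $k^2<0$ the form domains agree as well. Indeed $F$ vanishes only at two corners, so by the Poincar\'e inequality both consist of the $u\in H^1(\Sigma)$ with $u\cosh\xi\in L^2$, and with zero trace if $p=-1$. If $k^2$ lies below the spectrum of $\cH$, the separated operator is positive and has compact resolvent. For such $k$ and compactly supported $f$ we get
\begin{equation}\label{phys}
 \cR_p(k)f=(K^p_\xi\otimes1+1\otimes K^p_\eta)^{-1}(Ff).
\end{equation}

\begin{remark}\label{r:bc}
In \cite{SKDJ} the Neumann condition at $\xi=0$ is used for all $2\pi$-periodic angular modes. But $(0,\eta)$ and $(0,-\eta)$ are the same point of the plane, so the odd modes require the Dirichlet condition. \hfill$\Diamond$
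\end{remark}

Both separated equations are restrictions of
\begin{equation}\label{ode}
 \psi''(\xi)+(k^2\cosh^2\xi+Z\cosh\xi-\mu)\psi(\xi)=0,\qquad\xi\in\bC .
\end{equation}
The \emph{radial equation} $(K_\xi^p+\mu)\psi=0$ has $Z=Z_+$ and $\xi\ge0$. The \emph{angular equation} $(K^p_\eta-\mu)\psi=0$ has $Z=Z_-$ and $\xi=i\eta$. The \emph{regular solution} $\phi_p$ of \eqref{ode} has Cauchy data $(1,0)$ at $\xi=0$ if $p=1$, and $(0,1)$ if $p=-1$.

\section{The angular operator at complex energies}\label{s:ang}

The eigenvalues of $K^p_\eta(k)$, with their algebraic multiplicities, are the zeros of the characteristic function
\[
 D_p(k,\mu):=(B_p\phi_p)(i\pi)\qquad(Z=Z_-).
\]
They may branch as functions of $k$, but on a bounded set only finitely many do. We label them by $n\ge0$ if $p=1$ and by $n\ge1$ if $p=-1$.

\begin{lemma}\label{l:ang}
Let $|Z_-|+|k|^2\le M$, and let $N>2M+2$ be an integer. For $n>N$ the disc $|\mu-n^2|\le M$ contains exactly one eigenvalue $\mu_n(k)$. It is simple, it and its Riesz projection $P_n(k)$ are holomorphic in $k^2$, and $\|P_n\|\le M+1$. The remaining eigenvalues $\mu_n$, $n\le N$, have a holomorphic total projection $P_{\le N}(k)$ of finite rank.
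\end{lemma}
\begin{proof}
The operator $-\partial_\eta^2$ has the simple eigenvalues $n^2$, and the potential has norm at most $M$. So the spectrum lies within distance $M$ of these points. On the circles $|\mu-n^2|=M+1$, $n>N$, and $|\mu|=N^2+N$ the resolvent has norm at most $1$. This stays true when the potential is multiplied by $t\in[0,1]$, so the Riesz projections keep their ranks.
\end{proof}

\section{Solutions of the radial equation on the logarithmic surface}\label{s:rad}

\subsection{The outgoing solution}

\begin{lemma}\label{l:jost}
Put $\kappa=e^{-i\pi/2}k$, $z=\kappa e^\xi/2$ and $\alpha=Z/(2\kappa)$. Equation \eqref{ode} has a unique solution with
\begin{equation}\label{jost}
 v(\xi;k,Z,\mu)=z^{\alpha-1/2}e^{-z}\big(1+\cO(1/z)\big),\qquad z\to\infty,\quad|\arg z|\le\pi/2 .
\end{equation}
In this sector $v'/v=-z+\cO(1)$. The function $v$ is holomorphic on $\bC\times\Lambda\times\bC^2$, and
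\begin{equation}\label{shift}
 v(\xi;e^{-i\pi}k,Z,\mu)=v(\xi-i\pi;k,-Z,\mu).
\end{equation}
\end{lemma}
\begin{proof}
The substitution $\psi=z^{\alpha-1/2}e^{-z}y(z)$ gives $y''+2(\alpha/z-1)y'=qy$. Here $q$ is a combination of $z^{-2},z^{-3},z^{-4}$ with coefficients holomorphic in the parameters. For $\Re z\ge0$, $|z|\ge1$ we solve
\[
 y(z)=1+\int_z^{z+\infty}\Big(\int_z^se^{2(u-s)}(s/u)^{2\alpha}\,du\Big)q(s)y(s)\,ds
\]
along horizontal half-lines. The inner integral is bounded, because $|(s/u)^{2\alpha}|\le C(1+s-u)^{2|\alpha|}$. So the Picard series converges, locally uniformly in the parameters, and $y=1+\cO(z^{-1})$, $y'=\cO(z^{-2})$. Since \eqref{ode} has entire coefficients, the solution extends holomorphically to all $\xi$. It is unique because it is recessive as $z\to+\infty$. Both sides of \eqref{shift} solve the same equation and have the same asymptotics.
\end{proof}

Up to normalisation $v$ is the outgoing solution of \cite{SKDJ}. With $Z=Z_+$ we define the \emph{Jost function} and the \emph{radial Green's function} of parity $p$:
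\[
 f_p(k,\mu):=W(v,\phi_p)=-p\,(B_pv)(0),\qquad
 g_p(\xi,\xi';k,\mu):=\frac{\phi_p(\xi_<)\,v(\xi_>)}{f_p(k,\mu)} .
\]
Here $\xi_<=\min(\xi,\xi')$ and $\xi_>=\max(\xi,\xi')$.

\subsection{Large separation constants}

\begin{lemma}\label{l:green}
Let $k$ vary in a compact subset of $\Lambda$, and let $\Xi>0$. If $\mu=\nu^2$ with $|\Im\nu|\le1$ and $\Re\nu$ sufficiently large, then $f_p(k,\mu)\ne0$ and
\[
 |g_p(\xi,\xi';k,\mu)|\le C|\nu|^{-1}e^{-|\xi-\xi'|\Re\nu}\qquad(0\le\xi,\xi'\le\Xi).
\]
\end{lemma}
\begin{proof}
Write the equation as $v''=(\nu^2+q)v$, and let $\xi_0:=\Xi+1-i\arg\kappa$. On the half-line $\xi_0+[0,\infty)$ we have $z>0$ and $q=z^2+\cO(z)$, so $\Re q$ is bounded below. Hence for large $\nu$
\[
 -\Re(\bar vv')(\xi_0)=\int_{\xi_0}^{\xi_0+\infty}\big(|v'|^2+\Re(\nu^2+q)|v|^2\big)\,d\xi>0 .
\]
Define $c_1,c_2$ by $v(\xi_0)=c_1+c_2$ and $v'(\xi_0)=-\nu(c_1-c_2)$. Then $|\arg\frac{c_1-c_2}{c_1+c_2}|\le2\pi/3$, so that $|c_2|\le2|c_1|$ and $c_1\neq0$. For $\xi\in[0,\Xi]$ we have, along the segment from $\xi_0$ to $\xi$,
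\[
 v(\xi)=c_1e^{\nu(\xi_0-\xi)}+c_2e^{-\nu(\xi_0-\xi)}+\int_{\xi_0}^\xi\frac{\sinh\nu(\xi-t)}{\nu}\,q(t)v(t)\,dt .
\]
On this segment $q$ is bounded and $\Re\big(\nu(\xi_0-t)\big)$ increases. Gronwall's inequality gives
\[
 v(\xi)=c_1e^{\nu(\xi_0-\xi)}(1+\cO(1/\nu)),\qquad v'(\xi)=-\nu c_1e^{\nu(\xi_0-\xi)}(1+\cO(1/\nu)).
\]
In the same way $|\phi_1(\xi)|+|\nu\phi_{-1}(\xi)|\le Ce^{\xi\Re\nu}$ on $[0,\Xi]$. Both assertions follow.
\end{proof}

\section{Partial wave expansion of the Green's function}\label{s:pw}

Let $U\subset\Lambda$ be open, connected and relatively compact. We enlarge it so that it contains points with $\arg k=\pi/2$ and $k^2$ below the spectrum of $\cH$. Choose $N$ so large that Lemmas~\ref{l:ang} and~\ref{l:green} apply to all $\mu_n(k)$ with $n>N$, $k\in U$. Let $A(k)$ be the restriction of $K_\eta^p(k)$ to $\Ran P_{\le N}(k)$. Entire functions of $\mu$ can be evaluated at $A(k)$, and the results are holomorphic in $k$. In particular
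\[
 d_p(k):=\det f_p(k,A(k))=\prod_{n\le N}f_p(k,\mu_n(k))
\]
is holomorphic in $U$. We write $g_p(k,\mu)$ for the integral operator with kernel $g_p$.

\begin{theorem}[Partial wave expansion]\label{t:pw}
For all $Z_1,Z_2\in\bR$ the resolvent $\cR(k):L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically to $\Lambda$, with poles of finite rank. In $U$ it is given by
\begin{equation}\label{pw}
 \cR_p(k)=\Big(g_p(k,A(k))P_{\le N}(k)+\sum_{n>N}g_p(k,\mu_n(k))\otimes P_n(k)\Big)F .
\end{equation}
The terms with $n>N$ are holomorphic. After restriction to an ellipse $\xi\le\Xi$ on both sides, their operator norms are $\cO(n^{-2})$, uniformly in $U$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:green} and Schur's test, $g_p(k,\mu_n)$ has norm $\cO(n^{-2})$ on $L^2(0,\Xi)$. The $P_n$ are uniformly bounded. On $\xi\le\Xi$ the maps $F:L^2(F\,d\xi d\eta)\to L^2(d\xi d\eta)$ and $1:L^2(d\xi d\eta)\to L^2(F\,d\xi d\eta)$ are bounded. So the series converges to a holomorphic function.

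If $\arg k=\pi/2$ and $k^2$ is below the spectrum, then $K^p_\eta$ is self-adjoint and each $K^p_\xi+\mu_n$ is strictly positive. Since $v$ is square integrable, $f_p(k,\mu_n)\ne0$ and $(K_\xi^p+\mu_n)^{-1}=g_p(k,\mu_n)$. For these $k$, \eqref{pw} is the spectral decomposition of \eqref{phys}. It also follows that $d_p\not\equiv0$.

Finally $g_p(\xi,\xi')-\phi_p(\xi)v(\xi')/f_p$ vanishes for $\xi<\xi'$. For $\xi>\xi'$ it is the solution with Cauchy data $(0,-1)$ at $\xi'$, so it is entire in $\mu$. Hence, up to a holomorphic operator, $\cR_p(k)$ has the kernel
\begin{equation}\label{factor}
 \phi_p(\xi;k,A)\,f_p(k,A)^{-1}\,v(\xi';k,Z_+,A)\,P_{\le N}F .
\end{equation}
This is meromorphic and of finite rank. The sets $U$ exhaust $\Lambda$.
\end{proof}

\begin{remark}
If $\mu_n$ is simple, then $P_n$ has the kernel $\varphi_n(\eta)\varphi_n(\eta')$, where $\varphi_n$ is the eigenfunction with $\int\varphi_n^2=1$. So wherever $A(k)$ has simple spectrum, \eqref{pw} is the formal series of \cite[Section 5]{SKDJ}, corrected as in Remark~\ref{r:bc}. Norm convergence implies the distributional convergence asked for there. \hfill$\Diamond$
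\end{remark}

\section{Resonances and their quantisation conditions}\label{s:res}

\subsection{Poles of the resolvent and zeros of the Jost functions}

As usual \cite{DZ}, a \emph{resonance} is a pole $k_0\in\Lambda$ of $\cR$. Its \emph{multiplicity} is the rank of $\oint_{k_0}\cR(k)\,2k\,dk$. Poles on the physical sheet correspond to eigenvalues. As $\cR$ is real on $\arg k=\pi/2$, resonances and multiplicities are invariant under the reflection $\arg k\mapsto\pi-\arg k$.

\begin{theorem}\label{t:mult}
A point $k_0\in\Lambda$ is a resonance if and only if $f_p(k_0,\mu)=0$ for some parity $p$ and some eigenvalue $\mu$ of $K_\eta^p(k_0)$. Its multiplicity is the order of vanishing of $d_1d_{-1}$ at $k_0$. Equivalently, it is the sum over $p$ and $\mu$ of the multiplicities of $(k_0,\mu)$ as a zero of the map $(f_p,D_p)$.
\end{theorem}
\begin{proof}
Fix $p$ and $\Xi$, and work on the ellipse $\xi<\Xi$. We use $E=k^2$ as a local coordinate and write the principal part of $\cR_p$ as $\sum_{l\ge1}R_l(E-E_0)^{-l}$. Let $\mathcal P$ be the space of principal parts $\sum_l u_l(E-E_0)^{-l}$ of the germs $\cR_pf$, where $f=f(E)$ is holomorphic.

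The identity $(\cH-E)\cR_pf=f$ gives $u_{l+1}=(\cH-E_0)u_l$ away from the centers. So the residue map is injective on $\mathcal P$, and its range is $\sum_l\Ran R_l$. For test functions $f$ supported away from the centers, $\cR_p(\cH-E)f=f$ gives $R_{l+1}f=R_l(\cH-E_0)f$. These $f$ are dense and the ranks are finite, so $\Ran R_{l+1}\subset\Ran R_l$. Thus $\operatorname{rank}R_1=\dim\mathcal P$.

Now use \eqref{factor}, in a holomorphic basis of $\Ran P_{\le N}$. At $k_0$ the matrices $\phi_p(\xi;k_0,A)$ and $v(\xi;k_0,Z_+,A)$ are invertible except for isolated $\xi$, since their eigenvalues are non-trivial solutions of \eqref{ode}. Hence the operator to the left of $f_p(k,A)^{-1}$ is injective and has a holomorphic left inverse. The integral operator to its right is surjective and has a holomorphic right inverse. So $\mathcal P$ is isomorphic to the corresponding space for the matrix function $f_p(k,A)^{-1}$. By the Smith normal form its dimension is the order of vanishing of $d_p$.

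For the last statement, note that in the disc $|\mu|<N^2+N$ the function $D_p$ is a non-vanishing multiple of $\det(\mu-A(k))$. The resultant of this polynomial and $f_p$ is $d_p$, and the order of a resultant is the sum of the local intersection multiplicities.
\end{proof}

\subsection{Exact quantisation conditions}

We describe all sheets at once in terms of one point $k$, which will lie in or near $\Lambda_1$. Put $w_Z:=v(\,\cdot\,;e^{i\pi}k,Z,\mu)$. By \eqref{shift},
\[
 v_j:=v(\,\cdot\,;e^{-i\pi(j-1)}k,Z,\mu)=w_{(-1)^jZ}(\,\cdot\,-i\pi j)\qquad(j\in\bZ).
\]
For $j\ge1$ the set $e^{-i\pi(j-1)}\Lambda_1$ is $\Lambda_\ell$, and for $j\le-1$ it is the mirror image of $\Lambda_\ell$, where
\begin{equation}\label{ell}
 \ell=2j-1\quad(j\ge1),\qquad\ell=2|j|\quad(j\le-1).
\end{equation}
The two basic quantities are
\[
 X(Z):=\frac1{2i}(w_Zw_{-Z})'(-i\pi/2),\qquad Y(Z):=s_Zs_{-Z},\quad\text{with }s_Z:=w_Z(0)w_Z'(0).
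\]
Both are \emph{even} entire functions of $Z$. We abbreviate
\[
 X=X(Z_-),\quad Y=Y(Z_-),\quad\tX=X(Z_+),\quad\tY=Y(Z_+),\quad\delta_\pm=\frac{\pi Z_\pm}{2k}.
\]

\begin{proposition}\label{p:exact}
Suppose that $XY\tX\tY\ne0$. Up to non-vanishing holomorphic factors, $D_p(k,\mu)$ equals
\begin{equation}\label{Np}
 \Delta_p:=(X+pe^{\delta_-})(X+pe^{-\delta_-})+Y,
\end{equation}
and $f_p(e^{-i\pi(j-1)}k,\mu)$ equals $u_j$. Here $u_0=1$, $u_1=\tX+pe^{\delta_+}$ and
\begin{equation}\label{rec}
\begin{aligned}
 e^{-\delta_+}u_{l+1}+e^{\delta_+}u_{l-1}&=t_0u_l\quad(l\text{ even}),&
 t_0&:=e^{-\delta_+}\tX-e^{\delta_+}\frac{1+\tY}{\tX},\\
 e^{\delta_+}u_{l+1}+e^{-\delta_+}u_{l-1}&=t_1u_l\quad(l\text{ odd}),&
 t_1&:=\frac1{\tY}\Big(e^{-\delta_+}\frac{1+\tY}{\tX}-e^{\delta_+}\tX\Big).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
In this proof $Z$ is either of $Z_\pm$, $\delta=\pi Z/(2k)$, and $X,Y$ are taken at $Z$. On the common boundary of the sectors where \eqref{jost} holds for $v_l$ and $v_{l+1}$ we compute
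\[
 W(v_l,v_{l+1})=2ie^{(-1)^l\delta}.
\]
The function $\check w(\xi):=w_Z(-\xi)$ also solves \eqref{ode}. Evaluation at $i\pi/2$ shows that $W(\check w,v_1)=2iX$. Adding and subtracting $W(\check w,v_1)$ and $W(v_0,v_1)$ at $\xi=0$ gives $w_Z(0)v_1'(0)=i(X+e^\delta)$ and $w_Z'(0)v_1(0)=i(X-e^\delta)$. In other words
\begin{equation}\label{ratio}
 \frac{(B_pw_{-Z})(-i\pi)}{(B_pw_Z)(0)}=\frac{i(X+pe^{\delta})}{s_Z}.
\end{equation}
The same holds with $(Z,\delta)$ replaced by $(-Z,-\delta)$.

As $X\ne0$, the solutions $v_1,\check w$ form a basis. So $D_p$ is a non-vanishing multiple of
\begin{multline*}
 (B_pv_1)(0)(B_p\check w)(i\pi)-(B_p\check w)(0)(B_pv_1)(i\pi)\\
 =p\,(B_pw_Z)(0)(B_pw_{-Z})(0)\Big(\frac{(X+pe^\delta)(X+pe^{-\delta})}{Y}+1\Big).
\end{multline*}
This proves the first assertion.

The linear relation between three consecutive solutions is
\[
 e^{-(-1)^l\delta}v_{l+1}+e^{(-1)^l\delta}v_{l-1}=T\big((-1)^lZ\big)v_l,\qquad T(Z):=\tfrac1{2i}W(v_{-1},v_1).
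\]
Take $l=1$ and form the Wronskian with $\check w$. At $\xi=0$ we find $W(\check w,v_0)=2s_Z$. At $\xi=i\pi$ we find, by \eqref{ratio},
\[
 W(\check w,v_2)=2(w_Zw_Z')(-i\pi)=2(e^{-2\delta}-X^2)/s_{-Z}.
\]
Therefore $iXs_{-Z}T(-Z)=e^{-\delta}(1+Y)-e^\delta X^2$, and likewise with $Z$ replaced by $-Z$. Now let $u_l$ be $(B_pv_l)(0)/(B_pv_0)(0)$, multiplied by $-is_Z$ if $l$ is odd. This sequence has the stated initial values and satisfies \eqref{rec}.
\end{proof}

\subsection{Action variables}

Let $\sigma:=\mu/k^2$ and $\Omega:=\bC\setminus\big((-\infty,0]\cup[1,\infty)\big)$. For $\sigma\in\Omega$ we define the \emph{actions}
\begin{equation}\label{IJ}
 I:=\tfrac i2k(1-\sigma)\Phi(1-\sigma),\qquad J:=\tfrac12k\sigma\Phi(\sigma),\qquad
 \Phi(\sigma):=\frac4\pi\int_0^{\pi/2}\frac{\cos^2u\,du}{\sqrt{1-\sigma\sin^2u}} .
\end{equation}
We have $\sigma\Phi=\frac4\pi(\sE-(1-\sigma)\sK)$ and $(\sigma\Phi)'=\frac2\pi\sK$. Legendre's relation then gives
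\begin{gather}
 k=\sK(1-\sigma)J-i\sK(\sigma)I,\qquad dk=\sK(1-\sigma)\,dJ-i\sK(\sigma)\,dI,\label{dk}\\
 I\,dJ-J\,dI=\frac i\pi k^2\,d\sigma.\label{area}
\end{gather}

Put $\theta:=-\arg k$. Let $\omega_0:=\arg\sigma$ and $\omega_1:=-\arg(1-\sigma)$ be the signed angles at $0$ and $1$ of the triangle $(0,1,\sigma)$. Both have the sign of $\Im\sigma$. The argument of the integrand of $\Phi(\sigma)$ lies between $0$ and $\omega_1/2$. Hence $|\Phi(\sigma)|\ge c(1+|\sigma|)^{-1/2}$, and
\begin{equation}\label{args}
 \arg J=\omega_0^*-\theta,\qquad\arg I=\tfrac\pi2-\theta-\omega_1^*,
\end{equation}
with $\omega_0^*$ between $\omega_0$ and $\omega_0+\omega_1/2$, and $\omega_1^*$ between $\omega_1$ and $\omega_1+\omega_0/2$.

For small $\epsilon\ge0$ let $\Pi_\epsilon$ be the closure in $\Lambda\times\bC$ of the set
\[
 \{(k,\sigma)\in\Lambda\times\Omega\mid\omega_0,\omega_1\ge-\epsilon,\ \ \omega_0-\epsilon\le2\theta\le\pi-\omega_1+\epsilon\}.
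\]
This set approaches the cuts only from above, so $I$ and $J$ extend continuously to $\Pi_\epsilon$. By \eqref{args},
\begin{equation}\label{sector}
 -\epsilon\le\theta\le\tfrac\pi2+\epsilon\quad\text{and}\quad|\arg I|,|\arg J|\le\tfrac\pi2+3\epsilon\qquad\text{on }\Pi_\epsilon .
\end{equation}

\begin{lemma}\label{l:range}
If $k\in\Lambda_1$ is large and $\mu$ is an eigenvalue of $K^p_\eta(k)$, then $(k,\sigma)\in\Pi_{\epsilon'}$ with $\epsilon'=\cO(|k|^{-2})$.
\end{lemma}
\begin{proof}
Let $\varphi$ be an eigenfunction of norm one. Then $\sigma=c+t/k^2$, where $c=\int\cos^2\eta\,|\varphi|^2\in(0,1)$ and $t=\|\varphi'\|^2+Z_-\int\cos\eta\,|\varphi|^2$. If $t\ge0$, then $(k,\sigma)\in\Pi_0$. If $t<0$, then $|t|$ and $\|\varphi'\|^2$ are at most $|Z_-|$. So $\varphi$ is uniformly bounded, $c$ stays away from $0$ and $1$, and $\omega_0,\omega_1=\cO(|k|^{-2})$.
\end{proof}

From now on $\epsilon>0$ is a fixed small constant and $\tau:=\epsilon/12$. We consider the cone
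\[
 \cD:=\{(I,J)\in(\bC\setminus\{0\})^2\mid\arg I\ge-2\tau,\ \arg J\le2\tau,\ \arg I-\arg J\le\tfrac\pi2+4\tau\}.
\]

\begin{lemma}\label{l:inv}
Each $(I,J)\in\cD$ is the pair of actions of exactly one $(k,\sigma)\in\Pi_\epsilon$. The functions $k=:\cK(I,J)$ and $\sigma$ are holomorphic and positively homogeneous of degrees $1$ and $0$. They extend continuously to $\overline\cD\setminus\{0\}$, and
\[
 |k|\asymp|I|+|J|,\qquad|k\sigma|\asymp|J|,\qquad|k(1-\sigma)|\asymp|I| .
\]
\end{lemma}
\begin{proof}
Let $L(\sigma):=\log\frac{I}{iJ}$ be the branch on $\Omega$ which is real on $(0,1)$. Then $\Im L=-\omega_0^*-\omega_1^*$, and $L'\ne0$ by \eqref{area}. If $|\Im L|\le\pi-c$, then $\sigma$ lies in the lens $|\omega_0+\omega_1|\le\pi-c$. The closure of this lens is compact and meets $\partial\Omega$ only at $0$ and $1$, where $\Re L\to+\infty$ and $-\infty$ respectively. So $L$ is proper over the strip $|\Im L|<\pi$, and hence a covering. Its degree is one, because $L^{-1}(\bR)=(0,1)$ and $L$ is monotone there.

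On $\cD$ we have $-\frac\pi2-4\tau\le\Im L\le4\tau$. So $I/J$ determines $\sigma\in\Omega$, and then \eqref{IJ} and \eqref{args} determine $k$. Points of the cuts do not occur, as $|\Im L|\ge\pi$ there. If $\Im\sigma\ge0$, then \eqref{args} gives $\omega_0-4\tau\le2\theta\le\pi-\omega_1+4\tau$. If $\Im\sigma<0$, then all four angles $\omega_l,\omega_l^*$ lie in $[-4\tau,0]$, and $-12\tau\le2\theta\le\pi+12\tau$. In both cases $(k,\sigma)\in\Pi_\epsilon$. The remaining claims hold since $\Phi(\sigma)$ and $\Phi(1-\sigma)$ are continuous and non-zero on the closed lens.
\end{proof}

In particular the set
\begin{equation}\label{curve}
 \cC:=\Big\{\sigma\ \Big|\ \Im\sigma>0,\ |\sigma-\eh|\le\eh,\ \ \frac{i(1-\sigma)\Phi(1-\sigma)}{\sigma\Phi(\sigma)}\in(0,\infty)\Big\}
\end{equation}
equals $\{\Im L=-\pi/2\}$. It is an analytic arc from $1$ to $0$. We denote its length by $|\cC|$.

\subsection{High energy estimates}

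For the rest of the paper we assume $Z_1Z_2\ne0$. The function
\[
 G(b):=\frac{\sqrt{2\pi}\,(b/e)^b}{\Gamma(b+\frac12)}
\]
is continuous and non-zero on the closed sector $|\arg b|\le3\pi/4$, including $b=0$. It tends to $1$ at infinity, so $|G|\asymp1$ there. The following estimates are proved in Appendix~\ref{app}.

\begin{proposition}\label{p:wkb}
Uniformly for $(k,\sigma)\in\Pi_\epsilon$, as $|k|\to\infty$,
\begin{gather}
 X=ie^{i\pi I}G(J)(1+o(1)),\qquad Y=e^{-2\pi iJ}G(I)^2(1+o(1)),\label{XY}\\
 \tX=X\big(1+o(1/k)\big),\qquad\tY=Y\big(1+o(1/k)\big).\label{close}
\end{gather}
If $\sigma$ stays bounded, then moreover
\begin{align}
 X&=ie^{i\pi I}\big(1+\cO(|J|^{-1/2})\big)&&\text{as }|J|\to\infty,\label{Xfine}\\
 \tY&=Y\big(1+\beta+o(\beta)\big),\qquad\beta:=\frac{Z_1Z_2\,\sE(\sigma)\Phi(1-\sigma)}{k^2I},&&\text{as }|I|\to\infty.\label{Yfine}
\end{align}
\end{proposition}

Fix $j\ne0$. A \emph{solution} is a triple $(k,\sigma,p)$ with $(k,\sigma)\in\Pi_\epsilon$, $|k|$ large and $\Delta_p=u_j=0$. By Theorem~\ref{t:mult} and Propositions~\ref{p:exact} and~\ref{p:wkb}, each solution gives a resonance $e^{-i\pi(j-1)}k$. By Lemma~\ref{l:range}, the solutions with $k\in\Lambda_1$ account for all large resonances in $e^{-i\pi(j-1)}\Lambda_1$, with their multiplicities.

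We shall see that the solutions are governed by two polynomial systems. Let $T_l$ be the Chebyshev polynomials, let $c^2=(x^2-Z_+^2)/y$, and put
\[
 U_j(x,y):=y^{\lfloor|j|/2\rfloor}\cdot
 \begin{cases}T_{|j|}(c),&j\text{ even},\\(x-Z_+)\,T_{|j|}(c)/c,&j\text{ odd}.\end{cases}
\]
Define polynomials $V_l(c)$, $l\in\bZ$, by $V_0=V_1=1$ and $V_{l+1}+V_{l-1}=2cV_l$. The two systems are
\[
 \text{(A)}\quad y=x^2-Z_-^2,\ \ U_j(x,y)=0;\qquad\qquad
 \text{(B)}\quad y=1,\ \ V_j(x+y)=0 .
\]

\begin{lemma}\label{l:count}
Together, (A) and (B) have $\ell$ zeros, counted with multiplicity, where $\ell$ is given by \eqref{ell}. At the zeros of (A) we have $y\ne0$. At the zeros of (B) we have $x\ne0$.
\end{lemma}
\begin{proof}
Since $T_l(1)=1$, the polynomial $U_j(x,x^2-Z_-^2)$ is monic of degree $|j|$. The polynomial $U_j(x,0)$ can vanish only at $x=\pm Z_+$, and $Z_+^2\ne Z_-^2$ by \eqref{ZZ}. The degree of $V_j$ is $j-1$ for $j\ge1$ and $|j|$ for $j\le-1$. Finally $V_j(1)=1$.
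\end{proof}

We associate with these systems the rescaled variables
\begin{align}
 X&=-p\Big(1+\frac{\pi x}{2k}\Big),&Y&=-\frac{\pi^2y}{4k^2}&&\text{in case (A)},\label{varA}\\
 x&=\frac{p\beta}{2X},&y&=-\frac{p(1+Y)}{2X}&&\text{in case (B)}.\label{varB}
\end{align}

\begin{lemma}\label{l:limit}
Let $|k|\to\infty$ in $\Pi_\epsilon$.
\begin{enumerate}
\item After multiplication by non-vanishing holomorphic factors, the equations $\Delta_p=0$, $u_j=0$ converge to (A) in the variables \eqref{varA}. If $|I|\to\infty$ and $\sigma$ is bounded, they converge to (B) in the variables \eqref{varB}. The convergence is locally uniform in $(x,y)$, with $x\ne0$ in case (B).
\item Every sequence of solutions with $k\in\Lambda_1$ has a subsequence along which $(x,y)$ tends to a zero of (A) or of (B). In these two cases, respectively,
\begin{align}
 &\operatorname{dist}(I,\bN_0+\eh)\to0,&&\Im J\to-\infty,&&\Re J\ge-o(1),\label{locA}\\
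 &\operatorname{dist}(J,\bN_0+\eh)\to0,&&\Im I\to+\infty,&&\Re I\ge-o(1).\label{locB}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Regime A: $k(X+p)$ and $k^2Y$ are bounded.} Put $e_k:=-p\pi/(2k)$. From \eqref{close} and \eqref{varA},
\begin{align*}
 \Delta_p&=e_k^2\,(x^2-Z_-^2-y+o(1)),&u_1&=e_k\,(x-Z_++o(1)),\\
 t_0&=2e_k\,(x-Z_++o(1)),&e_kyt_1&=2(x+Z_+)+o(1).
\end{align*}
Divide the $u_l$ with odd $l$ by $e_k$. The limit of \eqref{rec} is then solved by $y^{-\lfloor|l|/2\rfloor}U_l$. Moreover $u_j$ has degree at most $\lfloor|j|/2\rfloor$ in $t_1$. So $y^{\lfloor|j|/2\rfloor}u_j-U_j\to0$, uniformly also near $y=0$.

\emph{Regime B: $X\to0$ and $Y\to-1$.} Put $c:=-p(1+\tY)/(2\tX)$. Then $u_1\to p$. Both $t_0$ and $t_1$ are affine functions of $c$ whose coefficients tend to those of $2pc$. Divide the $u_l$ with odd $l$ by $p$. By \eqref{rec}, $u_j$ is a polynomial in $c$ of degree at most $\deg V_j$, whose coefficients tend to those of $V_j$. In particular its zeros stay bounded. When \eqref{Yfine} applies, we have
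\[
 c=(1+o(1))\,x+(1+o(1))\,y,\qquad\frac{\Delta_p}{2pX}=\cosh\delta_-+\frac{pX}2-y=1-y+o(1).
\]
Since $\beta\to0$, these two computations prove the first assertion.

Now take a sequence of solutions with $k\in\Lambda_1$ and fixed $p$. After passing to a subsequence, one of three cases occurs.

(i) \emph{$k(X+p)$ is bounded.} By $\Delta_p=0$ we are in regime A. So along a subsequence $(x,y)$ tends to a zero of (A), and $|Y|\asymp|k|^{-2}$ by Lemma~\ref{l:count}. By \eqref{XY}, $\Im J\to-\infty$. Then $G(J)\to1$ and $e^{i\pi I}\to ip$. Lemma~\ref{l:range} and \eqref{sector} give $|\arg I|,|\arg J|\le\frac\pi2+\cO(|k|^{-2})$. Hence $(I,J)\in\cD$, $J=\cO(k)$, and \eqref{locA} holds.

(ii) \emph{$X\to0$.} By $\Delta_p=0$ we are in regime B. By \eqref{XY}, $\Im I\to+\infty$ and $e^{-2\pi iJ}\to-1$. As in (i) we get $(I,J)\in\cD$ and \eqref{locB}. So $\sigma$ is bounded and \eqref{Yfine} applies. Thus $y\to1$, and along a subsequence $x+1$ tends to a zero of $V_j$.

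(iii) \emph{$|k(X+p)|\to\infty$ and $|X|$ is bounded below.} Then $|X/k|=o(|X+p|)$. From $\Delta_p=0$ and \eqref{close},
\[
 \tY=-(X+p)^2(1+o(1)),\qquad\frac{1+\tY}{\tX}=-X-2p+\cO(|X/k|).
\]
Hence $u_1/(X+p)\to1$, $t_0/(X+p)\to2$ and $(X+p)t_1\to2$. Divide the $u_l$ with odd $l$ by $X+p$. The limit of \eqref{rec} is $u_{l+1}+u_{l-1}=2u_l$ with $u_0=u_1=1$. So $u_j\to1$, and this case cannot occur.
\end{proof}

\subsection{The two families of resonances}

It remains to pass from $(X,Y)$ back to $(I,J)$. For large $R$ consider the convex sets
\begin{align*}
 \cA&:=\{\Re I>\tfrac14,\ |\arg I|<\tau\}\times\{-\tfrac\pi2-\tau<\arg J<\tau,\ \Re(e^{i\pi/4}J)>R\},\\
 \cB&:=\{(I,J)\mid(\bar J,\bar I)\in\cA\}.
\end{align*}
Balls of a fixed small radius around their points lie in $\cD$. By \eqref{XY} we can define holomorphic maps $\Theta=(\hat I,\hat J)$ on these neighbourhoods of $\cA$ and of $\cB$ as follows. Near $\cA$ we require $X=ie^{i\pi\hat I}$ and $k^2Y=e^{-2\pi i\hat J}$, with
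\begin{equation}\label{hatA}
 \hat I=I+o(1),\qquad\hat J=J+\tfrac i\pi\log\big(kG(I)\big)+o(1)\qquad(|J|\to\infty).
\end{equation}
Near $\cB$ we require $X=i\beta e^{i\pi\hat I}$ and $Y=e^{-2\pi i\hat J}$, with
\begin{equation}\label{hatB}
 \hat I=I+\tfrac i\pi\log\big(\beta/G(J)\big)+o(1),\qquad\hat J=J+o(1)\qquad(|I|\to\infty).
\end{equation}
The logarithms are continuous branches with bounded imaginary part. The one in \eqref{hatA} is real for positive $k$ and $I$. Note that $\sE(\sigma)$ is continuous and has positive real part on the closed lens.

To a zero $\zeta=(x_*,y_*)$ and to $(n,m)\in\bZ^2$ we attach the parity $p=(-1)^n$ and the \emph{node}
\[
 \begin{cases}
 (n+\frac12,\ m+d_\zeta),\quad e^{-2\pi id_\zeta}=-\pi^2y_*/4,&\text{in case (A)},\\
 (n+d_\zeta,\ m+\frac12),\quad e^{i\pi d_\zeta}=1/(2ix_*),&\text{in case (B)}.
 \end{cases}
\]
The constants $d_\zeta$ exist by Lemma~\ref{l:count} and are chosen once. We call the label $(\zeta,n,m)$ \emph{admissible} if its node lies in $\Theta(\cA)$, respectively in $\Theta(\cB)$.

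\begin{proposition}\label{p:nodes}
If $R$ is large enough, the following hold.
\begin{enumerate}
\item On each of $\cA$ and $\cB$, the map $\Theta-\mathrm{id}$ is a $\frac12$-contraction in a suitable norm. In particular $\Theta$ is injective.
\item To each admissible label belongs a cluster of solutions whose total multiplicity is the multiplicity of $\zeta$. Their actions are at distance $o(1)$ from the preimage of the node, as $|J|\to\infty$ in case (A) and as $|I|\to\infty$ in case (B). Different labels have disjoint clusters.
\item Every solution with $k\in\Lambda_1$ and $|k|$ large belongs to a cluster, and its label satisfies $-C\le n,m\le C|k|$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. By Lemma~\ref{l:inv} the oscillation of $\log k$ on balls of fixed radius tends to $0$ at infinity. The same holds for $\log\beta$ as $|I|\to\infty$. By Cauchy's estimates, the Jacobian of $\Theta-\mathrm{id}$ on $\cA$ is $o(1)$ as $R\to\infty$, except for the bounded entry $\partial\hat J/\partial I$. Take the norm $M|I|+|J|$ with $M$ large, then take $R$ large, and use convexity. On $\cB$ exchange $I$ and $J$.

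2. Let $k_0$ and $\beta_0$ be the values of $k$ and $\beta$ at the preimage of the node. Replace $k$ by $k_0$ in the first formula of \eqref{varA}, and $\beta$ by $\beta_0$ in \eqref{varB}. On a ball of fixed radius this changes $x$ by a factor $1+o(1)$. Now $(\hat I,\hat J)$ is an explicit function of $(x,y)$. It maps a fixed small neighbourhood of $\zeta$ biholomorphically into a small ball around the node, where $\Theta$ can be inverted. So $(x,y)$ are holomorphic coordinates there.

By Lemma~\ref{l:limit} the equations converge uniformly on this neighbourhood to a system with the isolated zero $\zeta$. Rouch\'e's theorem for holomorphic maps of $\bC^2$ gives the cluster, and the cluster shrinks to $\zeta$. The value of $X$ tells the two cases apart. Then $(x,y)$ determines $\zeta$, and $(\hat I,\hat J)$ determines $(n,m)$. So the clusters are disjoint.

3. By Lemma~\ref{l:limit} such a solution lies in $\cA$ or $\cB$, at a distance from the boundary which is bounded below. Its $(x,y)$ is $o(1)$-close to some $\zeta$, so its image under $\Theta$ is $o(1)$-close to a node of its parity. By part 1 this label is admissible, and the solution lies in the neighbourhood used in part 2. Finally $n=\Re I+\cO(1)$ and $m=\Re J+\cO(1)$, and we use \eqref{locA}, \eqref{locB}.
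\end{proof}

\section{Distribution of the resonances}\label{s:dist}

\subsection{The lower half of the second sheet}

The quadrant $\Lambda_1$ corresponds to the closed lower half of the energy plane, reached across the continuous spectrum. Let $\chi:=\frac12$ if $Z_1Z_2>0$ and $\chi:=0$ if $Z_1Z_2<0$. With the principal logarithm, put
\[
 J_{n,m}:=m+\chi-\frac i\pi\log\frac{\cK(n+\frac12,m)\,G(n+\frac12)}{\pi\sqrt{|Z_1Z_2|}}\qquad(n,m\in\bN_0).
\]

\begin{theorem}\label{t:first}
Let $Z_1Z_2\ne0$. For all $n,m\in\bN_0$ with $n+m$ large there is a resonance of parity $(-1)^n$ of the form
\[
 k_{n,m}=\cK\Big(n+\eh+\cO(|J_{n,m}|^{-1/2}),\ J_{n,m}+o(1)\Big),
\]
uniformly as $n+m\to\infty$. Every sufficiently large resonance in $\Lambda_1$ occurs in this list exactly as often as its multiplicity.
\end{theorem}
\begin{proof}
For $j=1$, system (B) has no zero, and (A) has the single simple zero $(Z_+,4Z_1Z_2)$. We take $d_\zeta=\chi+\frac i\pi\log(\pi\sqrt{|Z_1Z_2|})$. As $n+m\to\infty$, we have $\Im J_{n,m}\to-\infty$, while $\Re J_{n,m}$ is bounded below. So $(n+\frac12,J_{n,m})$ lies in $\cA$, away from the boundary. By Lemma~\ref{l:inv}, $\cK(n+\frac12,J_{n,m})/\cK(n+\frac12,m)\to1$. Thus \eqref{hatA} shows that $\Theta(n+\frac12,J_{n,m})$ is $o(1)$-close to the node, which is therefore admissible.

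Proposition~\ref{p:nodes} gives $k_{n,m}$. The finer estimate of $I$ follows from \eqref{Xfine} and $X=-p+\cO(1/k)$. The proposition also gives completeness. Indeed, for $k\in\Lambda_1$, \eqref{locA} and \eqref{hatA} imply $n\ge0$ and $m+\chi\ge-o(1)$, hence $m\ge0$.
\end{proof}

\begin{corollary}\label{c:strings}
For fixed $n\in\bN_0$, as $m\to\infty$,
\begin{equation}\label{strings}
 k_{n,m}=\frac\pi2\Big(m+\chi+\frac{2n+1}4\Big)-\frac i4\log\frac{(4\pi m)^{2n+3}}{32\pi\,(n!)^2\,|Z_1Z_2|}+o(1).
\end{equation}
For every $M$, the large resonances in $\Lambda_1$ with $\Im k\ge-M\log|k|$ are simple and belong to finitely many of these strings. In particular, for some $C$ there is no large resonance in $\Lambda_1$ with $\Im k\ge-\frac34\log|k|+C$, and the constant $\frac34$ is optimal.
\end{corollary}
\begin{proof}
As $\sigma\to1$ we have $\sK(\sigma)=\frac12\log\frac{16}{1-\sigma}+o(1)$ and $\sK(1-\sigma)=\frac\pi2+\frac\pi8(1-\sigma)(1+o(1))$. Also $\Phi(0)=1$ and $\Phi(1)=4/\pi$. So \eqref{dk} becomes
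\begin{equation}\label{near1}
 k=\frac\pi2J-\frac i2I\Big(\log\frac{8ik}{I}+1+o(1)\Big).
\end{equation}
For fixed $n$ we have $\sigma\to1$ and $k\sim\pi m/2$. Inserting the actions from Theorem~\ref{t:first} gives \eqref{strings}.

Now consider resonances tending to infinity with $\Im k\ge-M\log|k|$. Then $\theta\to0$ and $\arg I\to0$. By \eqref{args}, $\omega_1^*\to\pi/2$, so $\Im\sigma>0$. Since $\arg J<0$, we get $0<\omega_0\le\omega_0^*<\theta$. Thus $\omega_0\to0$ and $\omega_1\to\pi/2$, which means $\sigma\to1$ and $n=o(|k|)$. By \eqref{near1},
\[
 M\log|k|\ge-\Im k\ge(\eh+o(1))\,(n+\eh)\log\frac{|k|}{n+\frac12}.
\]
The function $s\mapsto s\log(|k|/s)$ increases for $s<|k|/e$, so $n$ is bounded. For bounded $n$ and large $m$ the points \eqref{strings} are distinct.
\end{proof}

\begin{remark}
The first string can be checked against a heuristic computation. In the Born approximation, a center of charge $Z$ scatters backwards with amplitude $e^{i\pi/4}(8\pi k)^{-1/2}\pi Z/k$. A wave reproduces itself after a round trip between the centers if the product of the two amplitudes equals $2e^{-4ik}$. This gives $e^{4ik}=-16ik^3/(\pi Z_1Z_2)$, which agrees with \eqref{strings} for $n=0$. \hfill$\Diamond$
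\end{remark}

\subsection{The Weyl law on all sheets}

Recall that $N_\ell(r)$ counts the resonances $k\in\Lambda_\ell$ with $1\le|k|\le r$, with multiplicity. The $\Lambda_\ell$ and their mirror images cover the complement of the physical sheet.

\begin{theorem}[Weyl law]\label{t:weyl}
Let $Z_1Z_2\ne0$, and let $\cC$ be the arc \eqref{curve}. For every $\ell\ge1$,
\[
 N_\ell(r)=\ell\,\frac{|\cC|}{2\pi}\,r^2+\cO(r\log r)\qquad(r\to\infty).
\]
\end{theorem}
\begin{proof}
Choose $j$ according to \eqref{ell}. Up to $\cO(1)$, we have to count the solutions with $k\in\Lambda_1$ and $|k|\le r$. By Proposition~\ref{p:nodes} their labels satisfy $-C\le n,m\le C_0r$. We take $C_0$ so large that $[0,C_0r]^2$ also contains
\[
 S_r:=\{(I,J)\in(0,\infty)^2\mid|\cK(I,J)|\le r\}.
\]
Labels with $\min(n,m)<C_1\log r$ contribute $\cO(r\log r)$, for any fixed $C_1$. We consider the other labels, with $C_1$ large.

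\emph{They are admissible.} By \eqref{hatA} and \eqref{hatB}, $|\Theta-\mathrm{id}|\le C_2\log r$ as long as $|I|,|J|\le2C_0r$. If $C_1$ is large, the closed ball of radius $2C_2\log r$ around $(n,m)$ lies in $\cA\cap\cB$. The contraction $\mathrm{id}-\Theta+\text{node}$ maps this ball into itself, so the node has a preimage there. By Lemma~\ref{l:count}, each such $(n,m)$ therefore carries exactly $\ell$ solutions. Their actions are $(n,m)+\cO(\log r)$, with a constant independent of $C_1$.

\emph{These solutions have $k\in\Lambda_1$.} We have $|\arg I|\le Cn^{-1}\log r$ and $|\arg J|\le Cm^{-1}\log r$, and both are small. By \eqref{args}, $\omega_0^*+\omega_1^*$ is close to $\pi/2$, so $1\le\omega_0+\omega_1\le2$. The law of sines and Lemma~\ref{l:inv} give $\omega_0\ge cn/(n+m)$ and $\omega_1\ge cm/(n+m)$. Since $nm/(n+m)\ge\frac12C_1\log r$, we obtain for large $C_1$
\[
 \theta\ge\omega_0-|\arg J|>0,\qquad\tfrac\pi2-\theta\ge\omega_1-|\arg I|>0 .
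\]

\emph{Counting.} By \eqref{dk} and Lemma~\ref{l:inv}, $|\nabla\cK|\le C(1+|\log|I/J||)$ on $\cD$. So for a solution attached to $(n,m)$, and for all $(I,J)\in[n,n+1]\times[m,m+1]$,
\[
 |k-\cK(I,J)|\le C\big(1+|\log(I/J)|\big)\log r .
\]
Hence $N_\ell(r)$ differs from $\ell\operatorname{area}(S_r)$ by $\cO(r\log r)$ plus at most $\ell$ times the area of
\[
 \Big\{(I,J)\in(0,2C_0r]^2\ \Big|\ \big||\cK(I,J)|-r\big|\le C\big(1+|\log(I/J)|\big)\log r\Big\}.
\]
On the ray with polar angle $\vartheta$ this set has length $\cO\big((1+|\log\tan\vartheta|)\log r\big)$, by homogeneity of $\cK$. So its area is $\cO(r\log r)$.

Finally $S_r$ is star-shaped. Along its curved boundary $|k|=r$, and $\sigma$ runs once through $\cC$. By \eqref{area},
\[
 \operatorname{area}(S_r)=\frac12\int|I\,dJ-J\,dI|=\frac{r^2}{2\pi}\int_\cC|d\sigma| .
\]
This also shows that $|\cC|$ is finite.
\end{proof}

\begin{remark}
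The hypothesis $Z_1Z_2\ne0$ is necessary. If $Z_1Z_2=0$, then $Z_+=\pm Z_-$ and $\tX=X$. So $u_1=0$ implies $\Delta_p=Y$. This is non-zero by \eqref{XY}, whose proof does not use the hypothesis. Thus $\Lambda_1$ contains no large resonance at all. \hfill$\Diamond$
\end{remark}

\section{Other regimes and other systems}\label{s:other}

Theorems~\ref{t:pw} and~\ref{t:mult} hold for all values of the charges and of $h$. The asymptotic results concern high energies at fixed $h$, and their error terms are not uniform in the charges. They do not cover the limit $h\to0$ at fixed energy, in which the $Z_i$ are of order $k^2$. In particular we say nothing about the shape resonances expected in \cite{SKDJ}. Proposition~\ref{p:exact} is exact and remains available in that regime.

We have not treated the problem in $\bR^3$, where all estimates would have to be uniform in the angular momentum around the axis. For three or more centers the equation does not separate, and our method does not apply.

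\appendix
\section{Liouville--Green estimates}\label{app}

We prove Proposition~\ref{p:wkb}. We use the following form of \cite[Chapter 6, Theorem 11.1]{Ol}. Let $Q$ be holomorphic and non-zero near a path to infinity along which $\Re\int Q^{1/2}$ increases. Let $\mathcal V(t)$ be the integral of $|Q^{-1/4}(Q^{-1/4})''|$ over the part of the path beyond $t$, and suppose that it is finite. Then $\psi''=Q\psi$ has a solution
\[
 Q^{-1/4}\exp\Big(-\int Q^{1/2}\Big)(1+\varrho)\qquad\text{with}\qquad|\varrho|,\ |Q^{-1/2}\varrho'|\le e^{\mathcal V}-1 .
\]

\medskip\noindent\textbf{Step 1: a common form.}
Let $Z$ be complex and $\alpha:=Z/(2ik)$. For $X(Z)$ we take $\psi_\alpha(t):=w_Z(t-i\pi/2)$ and $(\kappa,\varsigma,\rho):=(k,\sigma,\sinh)$. For $Y(Z)$ we take $\psi_\alpha:=w_Z$ and $(\kappa,\varsigma,\rho):=(e^{i\pi/2}k,1-\sigma,\cosh)$. In both cases
\[
 \psi_\alpha''=Q\psi_\alpha,\qquad Q=\kappa^2P^2-2\kappa\alpha\rho,\qquad P(t):=(\varsigma+\sinh^2t)^{1/2},
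\]
and $\psi_\alpha\sim z^{\alpha-1/2}e^{-z}$ with $z=\kappa e^t/2$. Put $H(\alpha):=\psi_\alpha(0)\psi_{-\alpha}'(0)$. In the respective cases,
\begin{equation}\label{XYH}
 X(Z)=\frac{H(\alpha)+H(-\alpha)}{2i},\qquad Y(Z)=H(\alpha)H(-\alpha).
\end{equation}
In the second case $(\bar\kappa,\bar\varsigma)\in\Pi_\epsilon$, because this transformation exchanges $\omega_0$ with $\omega_1$ and $\theta$ with $\frac\pi2-\theta$. By complex conjugation we may thus assume $(\kappa,\varsigma)\in\Pi_\epsilon$ when estimating $H$. By continuity we may assume $\varsigma\in\Omega$. In Steps 2--4 the angles refer to $(\kappa,\varsigma)$.

We put $b:=\kappa\varsigma/2$, so that $|\arg b|\le\frac\pi2+2\epsilon$. The substitution $\cosh t=1/\sin u$ and an integration by parts give
\[
 S(\varsigma):=\int_0^\infty(P-\cosh t)\,dt=-\frac\pi4(1-\varsigma)\Phi(1-\varsigma).
\]
Hence $2\kappa S=i\pi I$ in the first case and $2\kappa S=-i\pi J$ in the second.

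\medskip\noindent\textbf{Step 2: the path.}
We use the path $\sinh t=re^{i\gamma}$, $r\ge0$, with $\gamma=0$ if $\theta\le\pi/3$ and $\gamma=\pi/4$ otherwise. In both cases $|\omega_0-2\gamma|\le\frac{2\pi}3+\epsilon$. Therefore
\[
 |P|\asymp D:=(|\varsigma|+r^2)^{1/2},\qquad|dt|\asymp\frac{dr}{1+r},\qquad|\rho|+|\rho'|\le C(1+r).
\]
Also $P$ has no zero between the path and the real axis.

We claim that $|\arg(\kappa P\,dt)|\le\frac{5\pi}{12}+\cO(\epsilon)$. For $\gamma=0$ this argument lies between $-\theta$ and $\omega_0/2-\theta$, hence in $[-\frac\pi3-\epsilon,\epsilon]$. For $\gamma=\pi/4$ it equals
\[
 \frac\pi4-\theta+\frac12\big(\arg(\varsigma+ir^2)-\arg(1+ir^2)\big).
\]
Here $|\omega_1|\le\frac\pi3+\epsilon$, so $\Re\varsigma<1$. If $\Im\varsigma\ge0$, the bracket lies in $[0,\pi]$, because
\[
 \Im\big((\varsigma+ir^2)(1-ir^2)\big)=\Im\varsigma+r^2(1-\Re\varsigma)\ge0 .
\]
If $\Im\varsigma<0$, then $|\Im\varsigma|\le\epsilon|\varsigma|$, and replacing $\varsigma$ by $\Re\varsigma$ changes the bracket by $\cO(\epsilon)$. This proves the claim.

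\medskip\noindent\textbf{Step 3: the approximation.}
The function $\lambda(r):=|\kappa|^{-1}(1+D^{-2})$ is decreasing, and
\begin{equation}\label{lam}
 \frac{1+r}{|\kappa|D^2}+\int_r^\infty\frac{1+r'}{|\kappa|D(r')^3}\,dr'\le C\lambda(r).
\end{equation}
Consider a point of the path where $|\alpha|^2\lambda\le C$ and $\lambda$ is small. From this point on we have $|\alpha\rho/(\kappa P^2)|\le C\lambda^{1/2}$, so $\Re\int Q^{1/2}$ increases by Step 2. We also have $|\alpha|\le C|\kappa|\min(1,D)$, and therefore
\[
 |Q|\asymp|\kappa|^2D^2,\qquad|Q'|\le C|\kappa|^2D(1+r),\qquad|Q''|\le C|\kappa|^2(1+r)^2 .
\]
By \eqref{lam}, both $\mathcal V$ and $Q'Q^{-3/2}$ are $\cO(\lambda)$. In the expansion
\[
 Q^{1/2}=\kappa P-\frac{\alpha\rho}{P}-\frac{\alpha^2\rho^2}{2\kappa P^3}+\cO\Big(\frac{|\alpha\rho|^3}{|\kappa|^2D^5}\Big)
\]
the third term has integral $\cO(|\alpha|^2\lambda)$, and the remainder has integral $\cO(|\alpha|^3\lambda^2)=\cO(\lambda^{1/2})$. We compare the recessive solutions at infinity. With $\Psi(t):=\log z-\int_t^\infty(\rho/P-1)$ we obtain
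\begin{equation}\label{LG}
\begin{aligned}
 \psi_\alpha(t)&=(\kappa P)^{-1/2}\exp\Big(\kappa S-\kappa\int_0^tP+\alpha\Psi(t)-\frac{\alpha^2}{2\kappa}\int_t^\infty\frac{\rho^2}{P^3}\Big)\big(1+\cO(\lambda^{1/2})\big),\\
 \psi_\alpha'(t)&=-\kappa P\,\psi_\alpha(t)\big(1+\cO(\lambda^{1/2})\big).
\end{aligned}
\end{equation}
If $|b|$ and $|\kappa|$ are large, we can take $t=0$. The terms $\pm\alpha\Psi$ cancel in $H$. With $\lambda_0:=|\kappa|^{-1}+|2b|^{-1}$ we get
\begin{equation}\label{Hlarge}
 H(\alpha)=-\exp\Big(2\kappa S-\frac{\alpha^2}{\kappa}\int_0^\infty\frac{\rho^2}{P^3}\Big)\big(1+\cO(\lambda_0^{1/2})\big)\qquad\text{for }|\alpha|^2\lambda_0\le C .
\end{equation}

\medskip\noindent\textbf{Step 4: bounded $b$.}
We claim that, uniformly for $|\alpha|\le|\kappa|^{-1/2}$,
\begin{equation}\label{Hall}
 H(\alpha)=-e^{2\kappa S}G(b)(1+o(1))\qquad(|\kappa|\to\infty).
\end{equation}
It suffices to check this along subsequences. If $|b|\to\infty$, it follows from \eqref{Hlarge}. So suppose that $b\to b_0$, that $\theta$ converges and that $\gamma$ is constant. In the variable $s=\sqrt{2\kappa}\sinh t$ the equation reads
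\[
 \Big(1+\frac{s^2}{2\kappa}\Big)\psi_{ss}+\frac{s}{2\kappa}\psi_s=\Big(b+\frac{s^2}4-\alpha\rho\Big)\psi .
\]
It converges locally uniformly to Weber's equation $\psi_{ss}=(b_0+s^2/4)\psi$. The path becomes a ray with $|\arg s|\le\pi/6$.

Fix a large $|s|$ on this ray. Then $\lambda\le C|s|^{-2}$ for large $\kappa$, and $\alpha\Psi=\cO(|\kappa|^{-1/2}\log|\kappa|)$. Moreover
\[
 \kappa\int_0^tP=\int_0^s\sqrt{b+u^2/4}\,du+o(1)=\frac{s^2}4+b\log s-\frac b2\log\frac be+\cO(s^{-2})+o(1).
\]
Put $c_\kappa:=(2/\kappa)^{1/4}e^{\kappa S}(b/e)^{b/2}$. Then \eqref{LG} gives
\[
 \psi_{\pm\alpha}/c_\kappa=s^{-b-1/2}e^{-s^2/4}\big(1+\cO(1/s)+o(1)\big),
\]
and it shows that the $s$-derivatives are bounded at this point. So a subsequence of $\psi_{\pm\alpha}/c_\kappa$ converges locally uniformly to a solution of Weber's equation. By its asymptotics on the limiting ray, this solution is the parabolic cylinder function $U(b_0,s)$. Now
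\[
 U(b_0,0)\,\partial_sU(b_0,0)=-\frac{\sqrt{\pi/2}}{\Gamma(b_0+\frac12)}\ne0,
\]
and $\partial_t=\sqrt{2\kappa}\,\partial_s$ at $t=0$. This proves \eqref{Hall}.

\medskip\noindent\textbf{Step 5: conclusion.}
The number $b\,\Phi(\varsigma)$ is $J$ in the first case and $I$ in the second. If $b$ is bounded, then $\Phi(\varsigma)\to1$. If $|b|\to\infty$, then $|b\,\Phi(\varsigma)|\to\infty$ by the lower bound on $|\Phi|$. So $G(b)$ can be replaced by $G(J)$, respectively $G(I)$. Thus \eqref{XYH} and \eqref{Hall} prove \eqref{XY} for $X(Z)$ and $Y(Z)$, uniformly in the disc $|Z|\le|k|^{1/2}$.

The function $X(Z)/X(0)-1$ is even, vanishes at $0$ and is $o(1)$ on this disc. By the Schwarz lemma it is $o(|Z|^2/|k|)$. The same holds for $Y$, and \eqref{close} follows.

Let now $\sigma$ be bounded, so that $\lambda_0\asymp1/|b|$ and $|b\,\Phi(\varsigma)|\asymp|b|$. In the first case \eqref{Hlarge} gives \eqref{Xfine}. In the second case the substitution $\cosh t=1/\sin u$ gives
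\[
 \frac2\kappa\int_0^\infty\frac{\rho^2}{P^3}\,dt=\frac2\kappa\int_0^{\pi/2}\frac{du}{(1-\sigma\sin^2u)^{3/2}}=\frac{\sE(\sigma)}{b}.
\]
By \eqref{Hlarge}, the function $\log\big(Y(Z)/Y(0)\big)+\alpha^2\sE(\sigma)/b$ is $o(1)$ on the disc $|\alpha|^2\le|b|$, as $|b|\to\infty$. It is even and vanishes at $0$, so it is $o(|\alpha^2/b|)$. For bounded $\sigma$ we have $|\sE(\sigma)|\asymp1$. By \eqref{ZZ}, the value of $\alpha^2$ at $Z_+$ minus its value at $Z_-$ is $-Z_1Z_2/k^2$. Therefore
\[
 \log\frac{\tY}{Y}=\frac{Z_1Z_2\,\sE(\sigma)}{k^2b}\,(1+o(1)).
\]
Since $b=I/\Phi(1-\sigma)$, this is \eqref{Yfine}. \qed

\end{document}
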